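\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tS}{\tilde{S}}

\begin{document}

\title[Rational homology projective planes of index at most three]{An elementary approach to rational homology projective planes of index at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Jo, Park and Park, of the singularity types of rational homology projective planes of index at most three whose smooth locus has $H_1=0$. A divisibility relation between the index, the canonical degree and the determinant of the exceptional lattice does most of the work, and no gauge theory or Floer homology is needed. All the examples come from one family of weighted hypersurfaces. The relation also shows that the type $A_{10}(1,1)$ must be removed from the original list.
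\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$\Q$-homology $\CP^2$} we mean a normal complex projective surface $S$ with at worst quotient singularities and with the Betti numbers of $\CP^2$. We write $S^0$ for its smooth locus. Its \emph{index} is the least $r\geq 1$ for which $rK_S$ is Cartier, and its \emph{singularity type} is the list of its singular points.

Koll\'ar \cite{Kol08} asked for a classification of these surfaces, and conjectured that there are at most three singular points when $\pi_1(S^0)=1$. This conjecture, the algebraic Montgomery--Yang problem, was recently settled in \cite{JPP26}. A finer question is the following.

\begin{problem}\label{prob}
Which singularity types occur on a $\Q$-homology $\CP^2$ with $H_1(S^0;\Z)=0$?
\end{problem}

Jo, Park and Park \cite[Theorems 1.7, 1.11 and 1.14]{JPP24} answered Problem \ref{prob} for $r\leq 3$, leaving two types undecided. Their proof examines $27$, $28$ and $131$ candidates in indices one, two and three. Besides determinants and linking forms, it uses Donaldson's diagonalization theorem, Heegaard Floer $d$-invariants, the orbifold Bogomolov--Miyaoka--Yau inequality, and the classifications of surfaces in \cite{AN06,HKO15}. The purpose of this article is to give a short proof that needs none of these four ingredients, and to correct one entry of the answer. The names of the singularities are explained in Table \ref{tab:local}.

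\subsection*{Singularity types in index one}
For $-K_S$ ample and $\pi_1(S^0)=1$, the following list goes back to Miyanishi and Zhang \cite{MZ88}. Jo and Park \cite[Corollary 1.6]{JP26} have extended it to symplectic orbifolds, as part of a more general classification.

\begin{theorem}\label{thm:one}
A singular $\Q$-homology $\CP^2$ of index one with $H_1(S^0;\Z)=0$ has type
\[
E_8,\quad E_7,\quad E_6,\quad D_5,\quad A_4,\quad A_2A_1\quad\text{or}\quad A_1.
\]
All seven occur with $\pi_1(S^0)=1$.
\end{theorem}

\subsection*{Singularity types in index two}
Here the case where $-K_S$ is ample and $\pi_1(S^0)=1$ is due to Kojima \cite{Koj03}.

\begin{theorem}\label{thm:two}
A $\Q$-homology $\CP^2$ of index two with $H_1(S^0;\Z)=0$ has type
\[
K_5,\quad K_2A_2,\quad K_1A_4\quad\text{or}\quad K_1.
\]
All four occur with $\pi_1(S^0)=1$.
\end{theorem}

\subsection*{Singularity types in index three}
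Examples of the six types below that contain $A_1(1)$ appear in Zhang's work \cite{Zha89}, and examples of nine more appear in \cite{JPP24}.

\begin{theorem}\label{thm:three}
A $\Q$-homology $\CP^2$ of index three with $H_1(S^0;\Z)=0$ has one of the $17$ types
\begin{gather*}
A_1(1)E_8,\quad A_1(1)D_7,\quad A_1(1)A_6,\quad A_1(1)A_4A_1,\quad A_1(1)A_3,\quad A_1(1),\quad A_6(1,1),\\
A_2(1,2)E_7,\quad A_2(1,2)A_4,\quad A_2(1,2)A_1,\quad A_4(1,2)A_1,\\
A_1(2)A_6,\quad A_1(2),\quad A_2(2,2)E_8,\quad A_2(2,2)A_3,\quad A_6(2,2),\quad D_5(2).
\end{gather*}
The $15$ types other than $A_2(1,2)E_7$ and $A_2(2,2)E_8$ occur with $\pi_1(S^0)=1$.
\end{theorem}

\begin{corollary}
The three theorems also hold with the hypothesis $\pi_1(S^0)=1$ in place of $H_1(S^0;\Z)=0$.
\end{corollary}

\begin{remark}
The list in \cite[Theorem 1.14]{JPP24} has an eighteenth type, $A_{10}(1,1)$, which is said there to occur with $\pi_1(S^0)=1$. That assertion is false. There is a $\Q$-homology $\CP^2$ of this type, but there is none with $H_1(S^0;\Z)=0$; we prove both facts in Remark \ref{rmk:A10}. Every other assertion of the three theorems of \cite{JPP24} is contained in Theorems \ref{thm:one}--\ref{thm:three}. The two types left undecided there remain undecided here.
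\end{remark}

We now describe the argument. Let $n$ be the absolute determinant of the lattice spanned by the exceptional curves of the minimal resolution $f\colon\tS\to S$. Hwang and Keum \cite[Lemma 3]{HK11} showed that its orthogonal complement is generated by a class $h$ with $h^2=n$, and that $nK_S^2$ is a nonzero square. The latter is the numerical test used in \cite{JPP24}. Our observation is that the integral class $rf^*K_S$ is a multiple of $h$, so that
\[
r^2K_S^2=m^2n\qquad\text{for some integer } m\geq 1.
\]
For small $r$ this is much more restrictive, and it is quickly solved by hand. A congruence modulo $3$ or $4$ removes all but three of the unwanted solutions, and one application of Riemann--Roch removes those three. For existence we use the surfaces $xw^e=y^\alpha+z^\beta$ in weighted projective $3$-space. Apart from textbook facts, we quote only the local theory of quotient singularities.

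\section{Preliminaries}

Let $S$ be a $\Q$-homology $\CP^2$ of index $r$. Let $f\colon\tS\to S$ be its minimal resolution, let $L$ be the number of exceptional curves, and put $K=K_{\tS}$.

\subsection{Singularities of Index at Most Three}
The curves over a singular point $p$ form a tree of smooth rational curves and span a negative definite lattice $R_p$. We call $n_p=|\det R_p|$ the \emph{determinant} of $p$. We have $f^*K_S=K+\sum_p B_p$, where $B_p$ is supported over $p$ and has coefficients in $[0,1)$. It is determined by the equations $B_p\cdot C=C^2+2$ for the curves $C$ over $p$. Put $\delta_p=K\cdot B_p=-B_p^2$.

The points of index one are the rational double points $A_j$, $D_j$, $E_j$. They have $B_p=0$ and determinants $j+1$, $4$, $9-j$. For $D_j$ with $j$ even, the group $R_p^*/R_p$ is not cyclic.

The points of index two are the $K_j$ \cite[Section 1.2]{AN06}, and those of index three fill the rest of Table \ref{tab:local} \cite[Section 2]{OT12}. In index two, all coefficients of $B_p$ are $\frac12$. In index three, the coefficient is $\frac13$ on the curve of $A_1(1)$ and on each $(-2)$-curve that is a leaf of the graph, and it is $\frac23$ otherwise. This gives the last column.

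\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c|c}
Type & Dual graph & Cyclic quotient & $n_p$ & $\delta_p$\\ \hline
$K_j$, $j\geq1$ & $[4]$, $[3,2^{j-2},3]$ & $\frac1{4j}(1,2j-1)$ & $4j$ & $1$\\ \hline
$A_1(1)$ & $[3]$ & $\frac13(1,1)$ & $3$ & $1/3$\\
$A_j(1,1)$, $j\geq3$ & $[2,4,2]$, $[2,3,2^{j-4},3,2]$ & $\frac1{9j-15}(1,6j-11)$ & $9j-15$ & $4/3$\\
$A_j(1,2)$, $j\geq2$ & $[2,5]$, $[2,3,2^{j-3},4]$ & $\frac1{9j-9}(1,6j-7)$ & $9j-9$ & $2$\\
$A_1(2)$ & $[6]$ & $\frac16(1,1)$ & $6$ & $8/3$\\
$A_j(2,2)$, $j\geq2$ & $[4,2^{j-2},4]$ & $\frac1{9j-3}(1,3j-2)$ & $9j-3$ & $8/3$\\
$D_j(1)$, $j\geq4$ & $[2,3,2^{j-4}]'$ & & $12$ & $2/3$\\
$D_j(2)$, $j\geq4$ & $[4,2^{j-3}]'$ & & $12$ & $4/3$
\end{tabular}
\medskip
\caption{Points of index two and three. The subscript is the number of curves, $[b_1,\dots,b_k]$ is a chain with self-intersections $-b_i$, and $2^i$ stands for $i$ entries equal to $2$. A prime means that two further $(-2)$-curves are attached to the last curve of the chain.}
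\label{tab:local}
\end{table}

\subsection{Obstructions}
In this subsection we assume that $H_1(S^0;\Z)=0$. Since $S^0$ is the complement in $\tS$ of the exceptional locus $\Delta$, we also have $H_1(\tS;\Z)=0$. The Euler number of $\tS$ is $L+3$, so $\Lambda=H^2(\tS;\Z)$ is a unimodular lattice of rank $L+1$. It is spanned over $\Q$ by the exceptional curves and the pull-back of an ample class. Hence $p_g(\tS)=q(\tS)=0$ and $\operatorname{Pic}\tS=\Lambda$, and Noether's formula gives
\begin{equation}\label{eq:noether}
K^2=9-L,\qquad K_S^2=9-L+\sum_p\delta_p.
\end{equation}
Put $R=\bigoplus_pR_p\subset\Lambda$ and $n=\prod_pn_p$. The next lemma is essentially contained in \cite[Lemma 3]{HK11} and its proof.

\begin{lemma}\label{lem:lattice}
The orthogonal projection $\Lambda\to R^*$ is onto, and its kernel is generated by a class $h$ with $h^2=n$. The map $\Lambda\to\Z$, $x\mapsto x\cdot h$, is onto with kernel $R$. The group $R^*/R$ is cyclic.
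\end{lemma}

\begin{proof}
The projection is the restriction $H^2(\tS;\Z)\to H^2(\Delta;\Z)$. It is onto because $H^3(\tS,\Delta;\Z)\cong H_1(S^0;\Z)=0$ by Lefschetz duality. Its kernel $R^\perp$ is generated by a primitive class $h$ with $h^2>0$. Thus $\Lambda/(R\oplus\Z h)\cong R^*/R$ has order $n$. Comparing determinants gives $nh^2=n^2$.

Since $h$ is primitive and $\Lambda$ is unimodular, $x\mapsto x\cdot h$ is onto. It induces a surjection $\Lambda/(R\oplus\Z h)\to\Z/n$ between groups of order $n$, hence an isomorphism. So $R^*/R$ is cyclic. Moreover, a class orthogonal to $h$ lies in $R\oplus\Z h$, and therefore in $R$.
\end{proof}

\begin{proposition}\label{prop:index}
There is an integer $m\geq1$ such that $r^2K_S^2=m^2n$.
\end{proposition}

\begin{proof}
The class $f^*(rK_S)$ is integral and orthogonal to $R$, so it equals $\pm mh$ for some integer $m\geq 0$. Squaring gives the equation. If $m=0$, then $K=-\sum B_p$ is orthogonal to $h$, so it lies in $R$. The coefficients of the $B_p$ are then integers, hence zero. Thus $K=0$, contradicting $p_g=0$.
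\end{proof}

The second obstruction is the linking form condition used in \cite{JPP24}, written in terms of lattices.

\begin{lemma}\label{lem:square}
If $S$ has a point $\frac1N(1,q)$, then $qn/N$ is a square modulo $N$.
\end{lemma}

\begin{proof}
The vector $x\in R^*$ dual to the first curve of the chain has $x^2=-q/N$. By Lemma \ref{lem:lattice} it lifts to a class $\frac inh+x\in\Lambda$ with $i\in\Z$. The square $i^2/n-q/N$ of this class is an integer, so $i^2\equiv qn/N\pmod n$.
\end{proof}

The three types in the next lemma are excluded in \cite{JPP24} by $d$-invariants of spin structures. We use instead an elementary algebraic counterpart of Rokhlin's theorem.

\begin{lemma}\label{lem:spin}
The type of $S$ is not $K_1E_8$, $A_1(2)E_8$ or $D_9(2)$.
\end{lemma}

\begin{proof}
In each case $n$ is even, the lattice $R$ is even, and $K^2=9-L=0$. Let $Z\in R$ be, respectively, the $(-4)$-curve, the $(-6)$-curve, or the sum of the two $(-2)$-curves that are leaves. Then $Z^2\in\{-4,-6\}$ and $Z\cdot R\subset2\Z$. So $Z/2$ represents the unique element of order two in the cyclic group $R^*/R$.

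Recall that $K\cdot x\equiv x^2\pmod2$ for all $x\in\Lambda$. In particular $K\cdot h$ is even, so by Lemma \ref{lem:lattice} we can write $K=2M+W$ with $M\in\Lambda$ and $W\in R$. As $R$ is even, $W\cdot R\subset 2\Z$, that is, $W/2\in R^*$. After changing $M$ by an element of $R$, we may therefore assume that $W=0$ or $W=Z$. But
\[
W^2=K^2+4M\cdot(M-K)\equiv0\pmod8,
\]
so $W=0$ and $K=2M$. Serre duality and Riemann--Roch now give
\[
2h^0(M)=h^0(M)+h^2(M)\geq\chi(M)=1-K^2/8=1.
\]
Hence $M$ is effective, and so is $K$. This contradicts $p_g=0$.
\end{proof}

From now on, $\Gamma$ denotes the collection of rational double points of $S$, $\ell$ its total rank, and $d$ the product of its determinants. For $\Gamma=\emptyset$ we have $(\ell,d)=(0,1)$. Since $R^*/R$ is cyclic, the determinants $n_p$ are pairwise coprime, and $\Gamma$ contains no $D_j$ with $j$ even. If $r=2$ or $3$, every point of index $r$ has determinant divisible by $r$. In that case \emph{$S$ has exactly one singular point $p$ outside $\Gamma$, and $n=n_pd$ with $\gcd(n_p,d)=1$.}

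One equation will arise in all three indices, so we solve it here.

\begin{lemma}\label{lem:ten}
Suppose that
\begin{equation}\label{eq:ten}
s(m^2d+1)=10-\ell
\end{equation}
for positive integers $s$ and $m$. Then $\Gamma$ and $s$ are as follows.
\[
\begin{array}{c|ccccccccc}
\Gamma&\emptyset&A_1&A_2&A_2A_1&A_4&D_5&E_6&E_7&E_8\\ \hline
d&1&2&3&6&5&4&3&2&1\\
s&1,2,5&1,3&2&1&1&1&1&1&1
\end{array}
\]
\end{lemma}

\begin{proof}
The equation gives $\ell+d\leq9$, and equality forces $s=m=1$. The only $\Gamma$ with $\ell+d=9$ are the last six in the table. Those with $\ell+d<9$ are $\emptyset$, $A_1$, $A_2$ and $A_3$. For these, \eqref{eq:ten} reads $s(m^2+1)=10$, $s(2m^2+1)=9$, $s(3m^2+1)=8$ and $s(4m^2+1)=7$. The last has no solution, and the others give the stated values.
\end{proof}

\subsection{A Family of Surfaces}
Trinomial hypersurfaces are a standard source of del Pezzo surfaces with a $\CC^*$-action; see for instance \cite{HHHS22}. We prove directly what we need about them. The \emph{order} of a quotient singularity is the order of its local fundamental group.

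Let $a,b,e,v$ be positive integers with $\gcd(v,ab)=1$, and put
\[
c=\gcd(a,b),\qquad u=\operatorname{lcm}(a,b)-ev.
\]
Assume that $u>0$ and that one of the following holds.
\begin{enumerate}
\item $e=1$. In this case put $g=1$.
\item $c=1$, and $(a,b,e)$ is a permutation of $(2,2,k)$ with $k\geq 3$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Then $w^e=y^b+z^a$ is the rational double point $A_{k-1}$, $D_4$, $E_6$ or $E_8$. Let $g=k$, $8$, $24$ or $120$ be its order.
\end{enumerate}
Give the variables $x,w,y,z$ the weights $u,v,a,b$, and define
\[
S_{e,v}(a,b)=\{xw^e=y^{b/c}+z^{a/c}\}\subset\mathbb{P}(u,v,a,b).
\]
We abbreviate $S_{1,1}(a,b)$ to $S(a,b)$.

\begin{proposition}\label{prop:family}
The surface $S=S_{e,v}(a,b)$ is a $\Q$-homology $\CP^2$ with $\pi_1(S^0)=1$. It is smooth outside the following three points, where a point of order one is smooth:
\begin{itemize}
\item a point $\frac1v(a,b)$;
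\item a point $A_{c-1}$;
\item a point $P$ of order $ug$ and index $u/\gcd(u,\,a+b+v-ev)$, which is cyclic if $e=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $S=Y/\CC^*$, where $Y\subset\CC^4\setminus\{0\}$ is the punctured affine cone. The hypersurface $Y$ is irreducible and is smooth off the $x$-axis, so $Y$ and $S$ are normal. Note that $v$ is prime to $uab$ and that $c$ is prime to $u$. We divide $S$ into three parts.

On $\{w\neq0\}$ we set $w=1$ and eliminate $x$. This part is $\CC^2/\mu_v$ with weights $(a,b)$. Over it, $\CC^*$ acts freely except on the $w$-axis.

Next consider $\{w=0,\ yz\neq0\}$. The punctured curve $y^{b/c}+z^{a/c}=0$ is a single $\CC^*$-orbit with stabilizer $\mu_c$, because its exponents are coprime. So this part is $\CC/\mu_c$, with $x$ the coordinate on $\CC$. Over it, the action is free except where $x=0$. There a transverse slice in $Y$ has coordinates $(x,w)$. If $c>1$, their weights are $(u,v)\equiv(-v,v)\pmod c$, and we get a point $A_{c-1}$.

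What remains is $P=(1:0:0:0)$. A neighborhood of $P$ is $V/\mu_u$, where $V=\{w^e=y^{b/c}+z^{a/c}\}$, and by the above $\mu_u$ acts freely on $V\setminus\{0\}$. So the local fundamental group has finite order $ug$, and $P$ is a quotient singularity \cite{Bri68}. If $e=1$, then $V=\CC^2$ and $P$ is cyclic. The generator $dy\wedge dz/w^{e-1}$ of $\omega_V$ has weight $a+b+v-ev$, and the index of $P$ is the order of this weight in $\Z/u$.

The compactly supported rational cohomology of the three parts is one-dimensional, in degrees $4$, $2$ and $0$ respectively. Hence $S$ has the Betti numbers of $\CP^2$.

Finally, let $Y_1$ be the complement of the $x$-axis in $Y$. This manifold contains the dense Zariski open set $\{w\neq0\}\cong\CC^*\times\CC^2$. So $\pi_1(Y_1)$ is generated by any loop in that set along which $w$ winds once. Since $w$ is a local coordinate along $\{w=0\}\subset Y_1$, we may take the boundary of a small transverse disc. Thus $Y_1$ is simply connected. It stays so when we delete the other two special orbits, which have complex codimension two. What is left is a $\CC^*$-bundle over the complement of the three points in $S$. That complement is therefore simply connected, and so is $S^0$.
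\end{proof}

By Table \ref{tab:local}, a cyclic point of index at most three is determined by its order and its index. So for $e=1$ the type of $S_{e,v}(a,b)$ can be read off from Proposition \ref{prop:family}. For $e>1$ we identify the type from the order of $P$ and the list of possible types, which we always establish first.

\section{The Index One Case (Proof of Theorem \ref{thm:one})}

Let $r=1$ and $H_1(S^0;\Z)=0$. By \eqref{eq:noether} and Proposition \ref{prop:index}, we have $9-\ell=m^2d$. This is \eqref{eq:ten} with $s=1$. Since $\Gamma\neq\emptyset$, Lemma \ref{lem:ten} leaves exactly the seven types of the theorem.

The surfaces $S(1,3)$ and $S(3,3)$ have types $A_1$ and $A_2A_1$. For $e=1,\dots,5$, the surface $S_{e,1}(2,3)$ has $u=6-e$ and a single singular point, of index one and of order $5$, $12$, $24$, $48$, $120$ respectively. By the list just obtained, these points are $A_4$, $D_5$, $E_6$, $E_7$, $E_8$. \qed

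\section{The Index Two Case (Proof of Theorem \ref{thm:two})}

Let $r=2$ and $H_1(S^0;\Z)=0$. Then $S$ has type $K_s\Gamma$ for some $s\geq 1$, with $d$ odd and $n=4sd$. By \eqref{eq:noether} and Proposition \ref{prop:index}, we have $10-s-\ell=m^2sd$, which is \eqref{eq:ten}. Lemma \ref{lem:ten} leaves
\[
K_1,\quad K_2,\quad K_5,\quad K_2A_2,\quad K_1A_4,\quad K_1E_6,\quad K_1E_8.
\]
By Lemma \ref{lem:square}, $(2s-1)d$ is a square modulo $4$. This excludes $K_2$ and $K_1E_6$, and Lemma \ref{lem:spin} excludes $K_1E_8$.

On $S(1,5)$, $S(5,5)$, $S(3,9)$ and $S(3,7)$, the point $P$ has index two and order $4$, $4$, $8$ and $20$. These surfaces therefore have types $K_1$, $K_1A_4$, $K_2A_2$ and $K_5$. \qed

\section{The Index Three Case (Proof of Theorem \ref{thm:three})}

\subsection{Obstructions}\label{sec:obs3}
Let $r=3$ and $H_1(S^0;\Z)=0$. Let $p$ be the point of index three, let $j$ be the number of curves over it, and write $n_p=3t$. By \eqref{eq:noether} and Proposition \ref{prop:index},
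\begin{equation}\label{eq:three}
m^2td=27-3\ell-3j+3\delta_p.
\end{equation}

\textbf{Case 1:} $p$ has type $A_j(1,2)$. Put $s=j-1$. Then $t=3s$, and \eqref{eq:three} becomes \eqref{eq:ten}. By Lemma \ref{lem:square}, $(6j-7)d$ is a square modulo $3$. As $3\nmid d$, this means $d\equiv2\pmod3$. Lemma \ref{lem:ten} leaves
\[
A_2(1,2)A_1,\quad A_4(1,2)A_1,\quad A_2(1,2)A_4,\quad A_2(1,2)E_7.
\]

\textbf{Case 2:} $p$ is any other cyclic point. For $A_1(1)$ and $A_j(1,1)$ we have $t=1$ and $t=3j-5$. For $A_1(2)$ and $A_j(2,2)$ we have $t=3j-1$. So $t$ determines $p$, and \eqref{eq:three} becomes
\begin{equation}\label{eq:t}
t(m^2d+1)=\begin{cases}26-3\ell&\text{if }t\equiv1\pmod3,\\ 34-3\ell&\text{if }t\equiv2\pmod3.\end{cases}
\end{equation}
Both lines give $m^2d\equiv1\pmod3$, so $3\nmid m$ and $d\equiv1\pmod3$. The first line also gives $d+3\ell\leq25$, and the second gives $2d+3\ell\leq32$. Thus $d\geq13$ would force $\ell\leq4$, whereas $\ell\leq4$ implies $d\leq6$. Hence $d=1$, $4$, $7$ or $10$, with $\ell\leq10$, $8$, $6$ or $5$ respectively. This leaves seven choices of $\Gamma$, for which we solve the two lines of \eqref{eq:t}:
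\[
\begin{array}{c|c||c|c||c|c}
\Gamma&\text{values of }m^2d+1\leq 34&26-3\ell&t&34-3\ell&t\\ \hline
\emptyset&2,5,17,26&26&1,13&34&2,17\\
E_8&2,5,17,26&2&1&10&2,5\\
A_3&5,17&17&1&25&5\\
D_5&5,17&11&\text{none}&19&\text{none}\\
D_7&5,17&5&1&13&\text{none}\\
A_6&8,29&8&1&16&2\\
A_4A_1&11&11&1&19&\text{none}
\end{array}
\]
The values $t=1$, $13$, $2$, $5$, $17$ correspond to $A_1(1)$, $A_6(1,1)$, $A_1(2)$, $A_2(2,2)$, $A_6(2,2)$. Lemma \ref{lem:spin} excludes $A_1(2)E_8$, and the other twelve solutions are listed in the theorem.

\medskip

\textbf{Case 3:} $p$ has type $D_j(1)$ or $D_j(2)$. Then $t=4$, and \eqref{eq:three} says that $4m^2d+3\ell+3j$ equals $29$ or $31$ respectively. Since $j\geq4$, we get $d\leq4$ and $\ell\leq5$. As $d$ is prime to $12$, it follows that $d=1$ and $\Gamma=\emptyset$. The equation $4m^2+3j=29$ has no solution modulo $3$, and $4m^2+3j=31$ gives $j=5$ or $9$. Lemma \ref{lem:spin} excludes $D_9(2)$, so the type is $D_5(2)$.

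\medskip

The three cases give the $4+12+1=17$ types of the theorem.

\subsection{Realizations}
On each of the following surfaces, the point $P$ of Proposition \ref{prop:family} is cyclic of order $u$ and of index $u/\gcd(u,a+b)=3$.
\[
\begin{array}{l|c|l||l|c|l}
\text{Surface}&u&\text{Type}&\text{Surface}&u&\text{Type}\\ \hline
S(1,4)&3&A_1(1)&S(5,10)&9&A_2(1,2)A_4\\
S(4,4)&3&A_1(1)A_3&S(4,16)&15&A_2(2,2)A_3\\
S_{1,2}(5,5)&3&A_1(1)A_4A_1&S(4,14)&27&A_4(1,2)A_1\\
S(1,7)&6&A_1(2)&S(5,8)&39&A_6(1,1)\\
S(7,7)&6&A_1(2)A_6&S(4,13)&51&A_6(2,2)\\
S(2,10)&9&A_2(1,2)A_1&&&
\end{array}
\]

For $e=1,2,3$, the surface $S_{e,3}(2,5)$ has $u=10-3e$ and two singular points. One is $\frac13(2,5)=A_1(1)$. The other has index one and order $7$, $20$, $120$ respectively. By Section \ref{sec:obs3}, the types are $A_1(1)A_6$, $A_1(1)D_7$ and $A_1(1)E_8$.

Finally, $S_{2,1}(2,7)$ has $u=12$ and a single singular point, of index three and order $84$. The cyclic points found in Section \ref{sec:obs3} have order at most $51$, so the type is $D_5(2)$. All fifteen surfaces have simply connected smooth locus by Proposition \ref{prop:family}. This proves Theorem \ref{thm:three}. \qed

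\begin{remark}\label{rmk:A10}
For the type $A_{10}(1,1)$ we have $K_S^2=\frac13$ and $n=75$. If $H_1(S^0;\Z)$ were zero, Proposition \ref{prop:index} would give $3=75m^2$, which is absurd.

The discrepancy with \cite[Section 5.2]{JPP24} comes from one fiber multiplicity. In the notation used there, the fiber containing $E_3$ is $D_2+3D_3+3E_3+2D_4+D_5$. Modulo the exceptional curves, the relation $F=2E_3$ should therefore read $F=3E_3$. Together with the other relation $2F=E_3+5E_2$, this makes $E_3-E_2$ an element of order five in $H^2(S^0;\Z)$.

The type does occur if no condition is put on $S^0$. Take two fibers of each ruling of $\CP^1\times\CP^1$ and blow up one of their four intersection points. Their proper transforms form a chain $[1,0,0,1]$. On each half of this chain, blow up three nodes in turn and then a general point of the $(-1)$-curve:
\[
[1,0]\ \to\ [2,1,1]\ \to\ [2,2,1,2]\ \to\ [2,3,1,2,2]\ \to\ [2,3,2,2,2].
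\]
We obtain the chain $[2,3,2^6,3,2]$ on a rational surface of Picard number $11$. This is the graph of a rational singularity, so its contraction is projective \cite{Art62}. The result is a $\Q$-homology $\CP^2$ of type $A_{10}(1,1)$.
\end{remark}

\end{document}
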